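# Pure multideterminantal measures from one principal minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon characterized the kernels of pure $k$-determinantal measures by a sign condition on $k$ points of Grassmannians. He also described the case of two colors by a pair of points with matching Plücker signs, and the case of permutations by Pfaffian bipartite graphs. We derive all three statements from the factorization of a single principal minor. The proof needs no projection lemma, coordinate chart, complementary-minor identity or genericity assumption. We also show that some two-color kernels cannot be reached by the limiting step in the original argument.

## 1. The theorem

Let $A_1,\dots,A_k$ be real $n\times n$ matrices with sum $I$. For a coloring $x\in[k]^n$ put
$$p(x)=\det(A_{x_1}e_1,\dots,A_{x_n}e_n),\qquad X_i=\{j:x_j=i\}.$$
By multilinearity, $p$ is a signed measure of total mass $\det I=1$. If $p\ge0$, it is called a *$k$-determinantal measure*, and we call the tuple $(A_i)$ a *kernel*.

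The tuple, whether or not it is a kernel, is *pure of type $(n_1,\dots,n_k)$* if $\operatorname{rank}A_i=n_i$ and $\sum n_i=n$. A coloring is *balanced* if $|X_i|=n_i$ for all $i$. In that case, listing $X_1,\dots,X_k$ in turn, each in increasing order, gives a permutation of $[n]$. We denote its sign by $\operatorname{sgn}(x)$.

We use the following notation.

- $B^S$ is the submatrix of $B$ with columns $S$, and $[B]_J$ is the submatrix with rows $J$, in the order listed. Empty determinants equal $1$.
- A point of the Grassmannian $\mathrm{Gr}_{r,n}$ is represented by an $r\times n$ matrix $G$ whose rows are a basis of it. Its Plücker coordinates are $\Delta_S(G)=\det G^S$, for $|S|=r$.
- A finite family of real numbers is *one-signed* if it is not identically zero and no two members have opposite signs. This property is unchanged by a nonzero common factor, so the conditions below do not depend on representatives.

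Finally, consider a bipartite graph that has a perfect matching. A cycle is *central* if deleting its vertices leaves a graph with a perfect matching. A *Kasteleyn signing* assigns signs to the edges so that every central cycle of length $2\ell$ has sign product $(-1)^{\ell-1}$. The graph is *Pfaffian* if it has such a signing. Multiplying these signs by positive edge weights gives a *Kasteleyn matrix*, with rows and columns indexed by the two vertex classes and zeros at non-edges.

**Theorem** (Kenyon [K]).

**(a) Any number of colors.** Taking row spaces is a bijection from the pure kernels of type $(n_1,\dots,n_k)$ onto the tuples $(L_1,\dots,L_k)\in\prod_i\mathrm{Gr}_{n_i,n}$ for which the numbers
$$w(x)=\operatorname{sgn}(x)\prod_{i=1}^k\Delta_{X_i}(L_i)\qquad(x\text{ balanced})$$
are one-signed. Let $L$ be the square matrix obtained by stacking $L_1,\dots,L_k$, and let $E_i$ be the coordinate projection onto the $i$th block. Then, for balanced $x$,
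$$A_i=L^{-1}E_iL,\qquad p(x)=\frac{w(x)}{\det L}.\tag{1}$$
All other colorings have probability zero.

**(b) Two colors.** Taking the row space and the column space of $K$ is a bijection from the pure kernels $(K,I-K)$ of type $(r,n-r)$ onto the pairs $G,H\in\mathrm{Gr}_{r,n}$ for which the products $\Delta_S(G)\Delta_S(H)$ are one-signed. For $|S|=r$,
$$K=H^\top(GH^\top)^{-1}G,\qquad p(X_1=S)=\frac{\Delta_S(G)\Delta_S(H)}{\det(GH^\top)}.\tag{2}$$

**(c) Permutations.** The pure kernels of type $(1,\dots,1)$ are exactly the tuples $(L^{-1}E_iL)$, where $L$ is a Kasteleyn matrix of a positively weighted Pfaffian bipartite graph. The probability of a permutation is proportional to the weight of the corresponding perfect matching.

Part (a) contains Theorem 7 and Corollary 8 of [K]. Part (b) is the characterization in Section 6.2 of [K], with vanishing Plücker coordinates included. Part (c) is Theorem 6 of [K].

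## 2. Previous proofs and what is new

The only previous proof of this characterization that I know is Kenyon's. He first proves that the $A_i$ are projections, passes to an adapted basis, and evaluates a block determinant to obtain (1).

Most of his work lies in passing from (1) to (b). He writes $G=(I\ A)$ and $H=(I\ B)$ and builds an $n\times n$ matrix from them. One appendix lemma fixes the sign of its determinant. A second compares complementary minors, and the resulting signs are cancelled against $\operatorname{sgn}(x)$. This is done for nonzero Plücker coordinates, and the remaining cases are left to a limit. Part (c) has a separate computation.

**The simplification is to sum out the unwanted colors before factoring the determinant.** This gives one formula for the joint law of the first $m$ color classes. Parts (a) and (c) come from $m=k$, and part (b) comes from $m=1$. The second color never enters the computation for (b), so the passage from (1) to (2) disappears.

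| Step in [K] | Here |
|---|---|
| Projection lemma (Lemma 3) and adapted basis | The hypothesis $\sum A_i=I$, read as $ML=I$ |
| Block determinant, worked out on a $6\times6$ example | One general matrix identity |
| Charts and completion to an $n\times n$ matrix | Not needed |
| Positivity of the normalizing constant (Lemma 9) | Only its nonvanishing is needed |
| Signed complementary minors (Lemma 10) | Not needed |
| Computing $\operatorname{sgn}(x)$ from displacements | Not needed |
| Generic case followed by a limit | All cases at once |
| Separate computation for permutations, citing [VY] | Special case of (a), with the cycle criterion proved directly |

Besides this proof, the example in Section 4 appears to be new. It shows that limits of generic kernels do not give all the kernels in (b).

Several ingredients are known. Pulling out a common left factor to leave a block determinant is Kenyon's step, so for formula (1) alone the saving is modest. Rank factorization is a standard way to prove the algebraic form of Cochran's theorem. The case $m=1$ of our lemma is the familiar calculation for projection kernels; see [L] for the orthogonal case.

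Formula (2) is that of a biorthogonal ensemble. Borodin's theorem [B, Theorem 4.1], which gives all correlation functions of such an ensemble, yields the construction half of (b). We do not use it: since we start from the kernel, only the minors of size $r$ have to be computed. The sign condition in (b) also occurs in the study of generalized polynomial maps [MHR, Section 2.1].

Beyond elementary linear algebra, we use only the Laplace and Cauchy–Binet expansions,
$$\det L=\sum_{x\text{ balanced}}w(x),\qquad \det(GH^\top)=\sum_{|S|=r}\Delta_S(G)\Delta_S(H).$$
Each is used once, to see that a matrix is invertible.

## 3. The proof

Let $(A_i)$ be any pure tuple. Choose any matrix $L_i$ whose rows are a basis of the row space of $A_i$. Then $A_i=M_iL_i$ for an $n\times n_i$ matrix $M_i$.

**Lemma.** The signed measure $p$ vanishes on unbalanced colorings. Let $m\le k$, let $S_1,\dots,S_m\subseteq[n]$ be disjoint with $|S_i|=n_i$, and let $J$ list $S_1,\dots,S_m$ in turn, each in increasing order. Then
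$$p(X_1=S_1,\dots,X_m=S_m)=\det[M_1|\cdots|M_m]_J\ \prod_{i=1}^m\Delta_{S_i}(L_i).\tag{3}$$

*Proof.* An unbalanced coloring uses more than $n_i$ columns of some $A_i$, so its determinant is zero. We may therefore replace the conditions $X_i=S_i$ by $X_i\supseteq S_i$.

For each $j\notin J$, summing over the color of $j$ turns column $j$ into $\sum_iA_ie_j=e_j$. Expanding along these columns leaves the principal minor on $J$. With its rows and columns both in the order $J$, this is the determinant of
$$[M_1L_1^{S_1}|\cdots|M_mL_m^{S_m}]_J=[M_1|\cdots|M_m]_J\cdot\operatorname{diag}(L_1^{S_1},\dots,L_m^{S_m}).\qquad\square$$

Since $p$ has total mass $1$, **it is nonnegative exactly when its values are one-signed.**

**Proof of (a).** Put $M=(M_1|\cdots|M_k)$, which is square by purity. The equation $\sum A_i=I$ says $ML=I$. Hence $A_i=ME_iL=L^{-1}E_iL$, so the row spaces determine the tuple. For $m=k$, the first factor in (3) is $\operatorname{sgn}(x)\det M$. This gives (1), and shows that $p\ge0$ exactly when $w$ is one-signed.

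Conversely, suppose $(L_i)$ is given with $w$ one-signed. Laplace expansion gives $\det L\ne0$. The matrices $L^{-1}E_iL$ then form a pure tuple with row spaces $L_i$, and it is a kernel by the preceding paragraph. $\square$

**Proof of (b).** Let $(K,I-K)$ be pure, and let $G,H$ represent the row and column spaces of $K$. Take $L_1=G$. Then $M_1$ has the same column space as $K$, so $M_1=H^\top C$ for an $r\times r$ matrix $C$. The first diagonal block of $LM=I$ reads $GH^\top C=I$. Together with (3) for $m=1$, this gives (2). Thus $(G,H)$ determines $K$, and $p\ge0$ exactly when the products $\Delta_S(G)\Delta_S(H)$ are one-signed.

Conversely, suppose these products are one-signed. Cauchy–Binet gives $\det(GH^\top)\ne0$. The matrix $K$ in (2) has row space $G$ and column space $H$, and satisfies $K^2=K$. Hence $I-K$ has rank $n-r$. So $(K,I-K)$ is pure, and it is a kernel by the preceding paragraph. $\square$

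**Proof of (c).** View an $n\times n$ matrix $L$ as a signed, positively weighted bipartite graph, with an edge $ij$ whenever $L_{ij}\neq0$. When all $n_i=1$, the balanced colorings are the permutations $\sigma$, and
$$w(\sigma)=\operatorname{sgn}(\sigma)\prod_jL_{\sigma(j),j}.$$
The nonzero terms correspond to perfect matchings, and $|w(\sigma)|$ is the weight of the matching. By (a), it remains to check the classical fact that these terms share a sign exactly when the signing is Kasteleyn.

If two matchings differ on a single cycle of length $2\ell$, their permutations differ by an $\ell$-cycle. Their terms therefore agree in sign exactly when the cycle has sign product $(-1)^{\ell-1}$. The cycles that arise this way are precisely the central ones. Any two perfect matchings are connected by switching the cycles of their symmetric difference one at a time, and the fact follows. $\square$

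This completes the proof of the theorem.

**Agreement with Kenyon's coordinates.** For $G=(I\ A)$ and $H=(I\ B)$, Kenyon constructs the kernel $L^{-1}E_1L$ from
$$L=\begin{pmatrix}I&A\\-B^\top&I\end{pmatrix}.$$
Since $(-B^\top\ I)H^\top=0$, the matrix $K$ in (2) satisfies $LK=\binom{G}{0}=E_1L$. The two constructions thus give the same kernel.

## 4. A kernel that is not a limit of generic kernels

This section is not needed for the proof. It shows why the degenerate cases should be treated directly.

Say that $G$ and $H$ have *identical signs* if suitable representatives satisfy $\operatorname{sign}\Delta_S(G)=\operatorname{sign}\Delta_S(H)$ in $\{-,0,+\}$ for every $S$. This includes the generic pairs of [K, Section 6.2], which by (2) give the measures of full support.

**Proposition.** There is a pure kernel of type $(3,4)$ that is not a limit of pure kernels whose row and column spaces have identical signs.

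*Proof.* Put
$$C_t=\begin{pmatrix}1&0&t\\t&1&0\\0&t&1\end{pmatrix},\qquad G=(I_3\,|\,C_2\,|\,\mathbf 0),\qquad H=(I_3\,|\,C_{1/2}\,|\,\mathbf 1),$$
where $\mathbf 0$ and $\mathbf 1$ are constant columns. The Plücker coordinates of a matrix $(I\,|\,B)$ are, up to fixed signs, the minors of $B$ of all sizes.

Every minor of $C_t$ is $0$, a signed power of $t$, or $1+t^3$, so its sign is constant for $t>0$. Also $\Delta_S(G)=0$ whenever $7\in S$. Thus $\Delta_S(G)\Delta_S(H)\ge0$ for all $S$, with value $1$ at $S=\{1,2,3\}$. By (b), the pair defines a pure kernel $(K,I-K)$.

A pure kernel sufficiently close to this one has the same type, because the rank of a projection is its trace. The row and column spaces of its first matrix therefore have representatives $G'=(I_3\,|\,C'\,|\,v)$ and $H'=(I_3\,|\,{*}\,)$ close to $G$ and $H$.

Suppose they have identical signs. Both have $\Delta_{123}=1$, so the signs agree for these representatives. Every nonzero minor of $(C_{1/2}\,|\,\mathbf 1)$ then has the same sign as the corresponding minor of $(C'\,|\,v)$. The last column gives $v_i>0$. Rows $i,i+1$, with indices modulo $3$, together with column $i$ and the last column give
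$$C'_{ii}\,v_{i+1}-C'_{i+1,i}\,v_i>0,$$
since the corresponding minor for $H$ is $1-\tfrac12$.

As $C'$ is close to $C_2$, we have $C'_{i+1,i}>C'_{ii}>0$. Hence $v_1<v_2<v_3<v_1$, a contradiction. $\square$

To obtain all kernels, "the same signs" in [K] must therefore be read in the weak sense of (b), even if limits are allowed. The obstruction in this example concerns the kernel: replacing $\mathbf 1$ by $\mathbf 0$ in $H$ changes $K$ but leaves the measure unchanged. The example adapts a familiar phenomenon from oriented matroid theory [BLSWZ]: two vector configurations with the same determinant signs can admit different one-vector extensions.
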